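\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}

\title{Finite forcibility and semialgebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the indicator function of every symmetric semialgebraic subset of the unit square is finitely forcible among all bounded symmetric real kernels. In particular, $\one_{p\ge0}$ is finitely forcible for every symmetric polynomial $p$, as conjectured by Lov\'asz and Szegedy, who proved the monotone case. Book graphs supply algebraic relations between labelled densities, and a covering argument recovers the graphon from these relations.
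\end{abstract}

\section{Introduction}

Many extremal problems for dense graphs have a unique asymptotic solution, and the theory of graph limits \cite{LS06,Lov12} allows one to ask which structures can occur as such solutions. Let $\cW$ be the space of \emph{kernels}, that is, of bounded symmetric measurable functions $W\colon[0,1]^2\to\R$. Kernels with values in $[0,1]$ are \emph{graphons}. A finite simple graph $F$ has density
\[
 t(F,W):=\int_{[0,1]^{V(F)}}\prod_{ij\in E(F)}W(x_i,x_j)\,dx
\]
in $W$, and kernels with the same densities are \emph{weakly isomorphic}. A kernel is \emph{finitely forcible in $\cW$} if finitely many of its densities determine it among all kernels, up to weak isomorphism.

The first examples were the constant graphons \cite{CGW89} and the step functions \cite{LS08,GKP24}. Lov\'asz and Szegedy \cite[Theorem~5.1]{LS11} went beyond them by forcing $\one_{p\ge0}$ for every symmetric polynomial $p$ that is monotone on $[0,1]^2$. They force monotonicity by a forbidden pattern, and then locate the boundary curve by Stokes' theorem and the densities of complete bipartite graphs. They noted that ad hoc arguments handle some other polynomials, and proposed the following.

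\begin{conjecture}[{\cite[Conjecture~2]{LS11}}]\label{conj}
For every symmetric real polynomial $p$ in two variables, the graphon $\one_{p(x,y)\ge0}$ is finitely forcible in $\cW$.
\end{conjecture}

Many finitely forcible objects have been found since. Glebov, Grzesik, Klimo\v sov\'a and Kr\'al' \cite{GGKK15} forced all permutons with a piecewise polynomial distribution function. Cooper, Kr\'al' and Martins \cite{CKM18} embedded an arbitrary graphon into a finitely forcible one, and Zhang \cite{Zha26} constructed real-analytic examples. In these results a coordinate is either part of the structure or built into the construction. In Conjecture~\ref{conj} the graphon is prescribed, and no coordinate need be available. All degrees may be equal, the automorphism group may be infinite, and the branches of the boundary may generate complicated dynamics on $[0,1]$.

We prove the conjecture, and more generally allow any Boolean combination of polynomial inequalities.

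\begin{theorem}\label{thm:main}
If $S\subseteq[0,1]^2$ is symmetric and semialgebraic, then $\one_S$ is finitely forcible in $\cW$.
\end{theorem}

\begin{corollary}
Conjecture~\ref{conj} is true.
\end{corollary}

Our starting point is the book argument of Shu, Yu and Zhang \cite{SYZ26}. Books realise all pointwise powers of the codegree kernel. In their setting these powers span a finite-dimensional space after a compression, and the resulting polynomial relations leave only finitely many possible values. For a $\{0,1\}$-valued graphon, degrees and codegrees express the distance between neighbourhoods, so books realise all polynomials in this distance. We compress by working modulo semialgebraic functions. What remains is a space of periods of an algebraic curve, which is again finite-dimensional. The resulting relations hold in every graphon $U$ that shares enough densities with $W=\one_S$. They show that the generic tuples of vertices of $U$ form a covering space of a fixed semialgebraic manifold. Lifting to this covering produces an exact copy of a part of $W$ inside $U$. We remove the copy and use induction. The proof gives no explicit bound on the size of the forcing family.

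Section~\ref{sec:prelim} sets up neighbourhood spaces and proves the facts about moments that we need. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.

\section{Neighbourhoods and moments}\label{sec:prelim}

We use cell decomposition and the other basic properties of semialgebraic sets \cite{BCR98} without comment. In particular, the length of a member of a semialgebraic family of subsets of $[0,1]$ is a semialgebraic function of the parameters.

\subsection{Neighbourhood spaces}

A \emph{coloured graphon} is a $\{0,1\}$-valued graphon $U$ on a standard probability space, with a measurable colouring of its points by finitely many colours. In the density of a vertex-coloured graph, each vertex ranges over its colour class. We write $\mu$ for the measure, and put
\[
 N(x):=\{y:U(x,y)=1\},\qquad
 \delta(x,y):=\mu(N(x)\triangle N(y))+\one[x,y\text{ have different colours}].
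\]
Identify points at distance zero, complete, and pass to the support of $\mu$. This represents $U$ on a complete separable metric space $T_U$ on which $\mu$ has full support; see \cite[Section~13.3]{Lov12}. On $T_U^m$ we use the maximum metric $d$.

\begin{lemma}[Normal form]\label{lem:normal}
Every semialgebraic coloured graphon has the same densities as one of the following form. Up to a finite set, $[0,1]$ is a finite disjoint union of monochromatic open intervals, called atoms and arcs. On an atom, $N(x)$ is constant. On an arc, $N(x)$ is a union of intervals whose endpoints $f_1(x)<\dots<f_{2r}(x)$ are continuous and semialgebraic, each constant or strictly monotone, and not all constant. Outside a finite set, distinct points at distance zero lie in a common atom.
\end{lemma}

\begin{proof}
The equivalence relation $\delta=0$ is semialgebraic, so it has finitely many infinite classes. Rearrange each of them into an interval. Replace every finite class by its least element. The image measure on these representatives has a continuous semialgebraic distribution function, which we take as the new coordinate. Now apply cell decomposition, ignoring null subsets of the neighbourhoods.
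\end{proof}

Fix $W$ in normal form. The space $T:=T_W$ is compact. Near every point of an arc we have $\delta(x,y)=|\beta(x)-\beta(y)|$, where $\beta=\sum\pm f_j$ is the \emph{arclength}. The point is \emph{regular} if $\beta$ is analytic there with $\beta'>0$, and small balls of $T$ around it are subintervals of the arc. All but finitely many points of the arcs are regular. We write $\rho:=dx/d\beta$, and regard $\rho$ as a function of $\beta$. The nonconstant $f_j$ are the \emph{moving endpoints}. By the symmetry of $W$, with finitely many exceptions, if $b$ is a moving endpoint of $N(x)$ then $x$ is a moving endpoint of $N(b)$. By continuity, a constant endpoint is not interior to an arc or an atom.

Coloured graphons $U_n$ \emph{approximate} $W$ if, for every coloured graph $F$, we have $t(F,U_n)=t(F,W)$ for all large $n$. Most of the paper is devoted to the following statement.

\begin{proposition}\label{prop:main}
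If the $U_n$ approximate $W$, then for all large $n$ every coloured graph has the same density in $U_n$ as in $W$.
\end{proposition}

Fix such a sequence and put $T_n:=T_{U_n}$. A statement holds \emph{eventually} if it holds in $W$ and in $U_n$ for all large $n$.

A \emph{labelled density} $F(z_1,\dots,z_m)$ is a linear combination of densities of coloured simple graphs with $m$ labelled, pairwise nonadjacent vertices. It is bounded and Lipschitz on $T_U^m$, with constants independent of $U$. Labelled densities are closed under products, and under integration of a variable over $T_U$ or over the neighbourhood of another variable. The distance $\delta$ is one of them. So are the \emph{book moments}
\[
 B_k(x):=\frac1{k+1}\int\delta(x,y)^{k+1}\,dy=\int t^kg_x(t)\,dt ,
\]
where $g_x(t):=\mu\{y:\delta(x,y)>t\}$ for $t\ge0$ and $g_x(t):=0$ for $t<0$.

If a labelled density $F$ vanishes almost everywhere in $W$, then eventually $\int F^2=0$, and so $F$ vanishes everywhere. Moreover, the law of any finite list of labelled densities in $U_n$ converges weakly to its law in $W$, because the moments converge. Hence every value of the list in $W$ is a limit of values in $U_n$. Applying this to finer and finer nets of $T$ and diagonalising, we obtain maps $j_n\colon T\to T_n$ such that
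\begin{equation}\label{eq:jn}
 F(j_nz)\to F(z)\qquad\text{for every labelled density $F$ and every }z\in T^m .
\end{equation}

\subsection{Moments of algebraic functions}

A \emph{datum} is a pair $(\cC,D)$. Here $\cC$ is the normalisation of a complex affine plane curve with coordinates $(t,X)$ and no vertical component, and $D$ is a divisor of degree zero on each component. A polynomial $q(t)$ is \emph{exact} if $q(t)X\,dt=dH$ for a regular function $H$ on $\cC$. This means that all periods of the form vanish, so the exact polynomials have finite codimension. A linear functional $L$ on $\C[t]$ \emph{fits} the datum if $L(q)=H(D)$ for every exact $q$. The space of exact polynomials and the map $q\mapsto H(D)$ are defined over any field of definition of the datum.

For $c\in\C$, expand $X$ as a Puiseux series in $t-c$ at each point $p$ with $t(p)=c$. Let $X_p^{\rm int}$ consist of the terms with integer exponents. The \emph{boundary germs} of the datum are
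\[
 \Lambda=(\lambda_c)_{c\in\C},\qquad \lambda_c:=-\sum_{t(p)=c}D(p)X_p^{\rm int}.
\]
A bounded semialgebraic function $g$ of compact support gives a datum: take a curve containing the pieces of its graph over its support, and let $D$ be the boundary of these pieces. The functional $q\mapsto\int qg$ fits this datum, and the constant term of $\lambda_c$ is the jump $g(c+)-g(c-)$.

The next lemma uses Cauchy integrals of algebraic functions, in the manner of Pakovich, Roytvarf and Yomdin \cite{PRY04}.

\begin{lemma}[Boundary germs]\label{lem:germs}
Suppose that $L_i$ fits a datum with boundary germs $\Lambda_i$. If a finite linear combination $\sum a_iL_i$ is zero, then $\sum a_i\Lambda_i=0$.
\end{lemma}

\begin{proof}
The difference between $L_i$ and integration of $qX\,dt$ over a chain with boundary $D_i$ vanishes on exact polynomials. It is therefore a combination of periods. Thus, on the disjoint union of the curves, there is a chain $\gamma$ with complex coefficients and boundary $D=\sum a_iD_i$ such that $\int_\gamma qX\,dt=0$ for all $q$. Fix $c$. We may assume that $t(\gamma)$ is polygonal, and that over a small disc around $c$ the chain consists of lifts of a single radius.

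The function $S(\zeta):=\int_\gamma X\,dt/(\zeta-t)$ vanishes near infinity. Crossing a segment of $t(\gamma)$ changes it by a linear combination of branches of $X$. Hence $S$ is algebraic on the slit disc and has a Puiseux expansion there. Its jump across the slit therefore has no terms with integer exponents. But those terms add up to $\pm2\pi\sqrt{-1}$ times the $c$-component of $\sum a_i\Lambda_i$.
\end{proof}

Now let $g_z$, $z\in\R^m$, be a semialgebraic family of such functions. Let $\Bbbk\subset\R$ be a countable field over which the objects at hand are defined. Call $z$ \emph{generic} if its coordinates are algebraically independent over $\Bbbk$. For generic $z$, the graph of $g_z$ lies on a fixed curve over $\Bbbk(z)$. The endpoints of its pieces lie in a fixed finite set algebraic over $\Bbbk(z)$, and the number of pieces is bounded. Consequently:
\begin{quote}
$(*)$\quad There are a finite extension $K$ of the rational function field over $\Bbbk$ in $m$ variables, and finitely many data over $K$, with the following property. For each generic $z$, some embedding $\xi(z)\colon K\to\C$ sends the variables to $z$ and one of these data to a datum of $g_z$.
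\end{quote}

\subsection{Admissible functions}

We need coordinates that are semialgebraic in $W$ and also make sense in $U_n$. Book moments are usually transcendental, but such coordinates can be extracted from them. Call a generic point $x$ of an arc \emph{marked} if $\rho$ is not a polynomial near $x$, or if $g_x$ has a jump whose position is nonconstant near $x$. The latter means that the position is transcendental over $\Bbbk$.

\begin{lemma}[Coordinates from books]\label{lem:phi}
For some $N$, with $B:=(B_0,\dots,B_N)$, there are an algebraic set $Y\subseteq\C^{N+1}$ containing $B(T)$ and finitely many continuous maps $\varphi_l\colon Y\to\mathbb P^1(\C)$ with the following properties. Their graphs are algebraic and defined over $\R$, and they are finite at real points. The functions $\varphi_l(B(x))$ are semialgebraic in $W$, and near each marked point one of them is nonconstant.
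\end{lemma}

\begin{proof}
Consider the boundary germs of $g_x$ for generic $x$. If $x$ lies in an arc, then $g_x(t)=1-\int_{\beta-t}^{\beta+t}\rho$ for small $t>0$, where $\beta=\beta(x)$. So the coefficient of $t^{2j+1}$ in $\lambda_0$ is $-2\rho^{(2j)}(\beta)/(2j+1)!$. Let $v_0$ be this coefficient for a fixed $j$ exceeding the degree of every polynomial piece of $\rho$. Let $v_1,\dots,v_J$ be the first $J$ power sums of the points $c$ for which $\lambda_c$ has a nonzero constant term, where $J$ bounds the number of these points. The $v_l$ are semialgebraic functions of $x$, and $x$ is marked if and only if some $v_l(x)$ is transcendental over $\Bbbk$.

Apply $(*)$ to $g_x$. Let $\Xi$ be a disjoint union of copies of the smooth projective $\Bbbk$-curve with function field $K$, one for each datum that occurs. Every transcendental point of $\Xi(\C)$ carries a datum and is conjugate over $\Bbbk$ to some $\xi(x)$. The $v_l$ are rational functions on $\Xi$. Let $\Gamma_N\subseteq\Xi\times\C^{N+1}$ be the Zariski closure over $\Bbbk$ of the points $(\xi(x),B_0(x),\dots,B_N(x))$. Say that a functional $L$ \emph{lies over} $\xi$ if $(\xi,L(1),\dots,L(t^N))\in\Gamma_N$ for all $N$.

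If $L$ lies over a transcendental point, then it fits the datum of that point, since the equations $L(q)=H(D)$ with $q\in K[t]$ are algebraic. Also, the functionals over any one point span a finite-dimensional space. Indeed, the exact $q\in K[t]$ with $H(D)=0$ have some finite codimension $b$. Their annihilator in degree at most $N$ has dimension at most $b$, and the corresponding rational map to a Grassmannian extends to the whole smooth curve.

We claim that if $L$ lies over both $\xi$ and $\xi'$, and $v_l(\xi)$ is transcendental, then $v_l(\xi')=v_l(\xi)$. For transcendental $\xi'$ this follows from Lemma~\ref{lem:germs}. Suppose that $\xi'$ is algebraic. All conjugates of $L$ under $\operatorname{Aut}(\C/\overline\Bbbk)$ lie over $\xi'$, so they span a finite-dimensional space. By Lemma~\ref{lem:germs}, so do the conjugates of the boundary germs of $\xi$. It follows that these germs are supported at algebraic points, and that the coefficients of $\lambda_0$ span a finite-dimensional space over $\overline\Bbbk$. The same is then true at a conjugate point $\xi(x)$, where $x$ is marked. So no jump of $g_x$ moves, and $\rho$ satisfies a linear differential equation with constant coefficients near $x$. An algebraic solution of such an equation is a polynomial. This contradiction proves the claim.

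A countable system of constructible conditions over $\C$ is solvable if each finite subsystem is. Hence there are $N$ and a nonzero $e\in\Bbbk[v]$ such that
\[
 (\xi,u),(\xi',u)\in\Gamma_N,\quad v_l(\xi)\ne\infty,\quad e(v_l(\xi))\ne0
 \qquad\Longrightarrow\qquad v_l(\xi')=v_l(\xi).
\]
Choose a rational $a>0$ with $v^2+a$ prime to $e$, and put $r(v):=e(v)/(v^2+a)^{1+\deg e}$. Let $Y$ be the projection of $\Gamma_N$, and put $\varphi_l(u):=r(v_l(\xi))$ for $(\xi,u)\in\Gamma_N$. This is well defined because $r$ vanishes at infinity and at the roots of $e$. Since $\Xi$ is projective, $Y$ and the graph of $\varphi_l$ are closed, so $\varphi_l$ is continuous. If $u$ is real, then the implication with $\xi'=\bar\xi$ shows that $v_l(\xi)$ is not a pole of $r$. Finally, $\varphi_l(B(x))=r(v_l(x))$ for generic $x$.
\end{proof}

Eventually $B$ takes its values in $Y$. An \emph{admissible function} of $z_1,\dots,z_m$ is a real polynomial in labelled densities and the functions $\varphi_l(B(z_i))$. It is \emph{free in $z_i$} if no $\varphi_l(B(z_i))$ occurs; in that case, integrating over $z_i$ gives an admissible function. It is \emph{tame} if its value in $W$ is a semialgebraic function. By continuity, \eqref{eq:jn} and the convergence of laws extend to admissible functions.

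\begin{lemma}[Transfer]\label{lem:transfer}
An admissible function that vanishes almost everywhere in $W$ eventually vanishes everywhere.
\end{lemma}

\begin{proof}
Let $\Phi$ list the labelled densities involved, including the $B(z_i)$, and let $Y_\Phi$ be the complex Zariski closure of $\Phi(T^m)$. Its ideal is finitely generated, so eventually $\Phi$ takes its values in $Y_\Phi$. The function is defined and continuous on the part of $Y_\Phi$ where the $\varphi_l$ are finite, and this part contains the real points. Its zero set is constructible and Zariski dense in $Y_\Phi$, hence dense in the usual topology.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first show that tame coordinates control the local structure of $T_n$. We then identify the part of $W$ on which such coordinates exist, embed it in $U_n$, and remove it.

\subsection{Charts}

Let $\tau$ be a finite list of tame functions of $m$ variables. Let $Z=Z(\tau)$ be the open semialgebraic set of tuples of regular points of $W$ near which $\tau$ is a $C^1$ immersion. We call $\tau$ a \emph{chart} if $Z\neq\emptyset$. Let $V$ be the real Zariski closure of $\tau(Z)$, and let $\K=\K(\tau)$ be the product of the function fields of its components, which all have dimension $m$. Algebraic statements about $\K$ are to be read in each factor. Every semialgebraic function on $Z$ is algebraic over $\K$, outside a null set.

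A \emph{marker} is a polynomial in $\tau$ that is nonzero almost everywhere on $Z$ and zero on $T^m\setminus Z$. Markers exist, because $\dim\tau(T^m\setminus Z)<m$. By multiplying by a suitable marker we can clear denominators in $\K$, and discard any semialgebraic subset of $Z$ or $V$ of dimension less than $m$. For a marker $s$, Lemma~\ref{lem:transfer} shows that eventually $s(z)\ne0$ implies $\tau(z)\in V$.

A tame function $\Theta$ \emph{decides} a property of tuples if it eventually equals a marker $s$ times the indicator of the property. Then $s-\Theta$ decides the negation.

\begin{lemma}[Deciding nonvanishing]\label{lem:gap}
Let $\tau$ be a chart. Suppose that the admissible functions $I_1,I_2,\dots$ are eventually the moments $I_k(z)=\int\Psi(z,u)^k\,du$ of a bounded function $\Psi\ge0$. Suppose also that, in $W$, the variable $u$ ranges over a bounded interval and $\Psi$ is semialgebraic. Then the property $I_1(z)\ne0$ is decided by a polynomial in $\tau$ and the $I_k$.
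\end{lemma}

\begin{proof}
In $W$, let $g_z(t)$ be the measure of $\{u:\Psi(z,u)>t\}$ for $t\geq0$, and zero for $t<0$. Then $I_{k+1}=(k+1)\int t^kg_z$. Apply $(*)$, enlarging $K$ so that $\tau(z)$ is the image of one of finitely many tuples over $K$. This divides the generic $z\in Z$ with $I_1(z)\ne0$ into finitely many types.

For such $z$, the function $g_z$ jumps at $0$. By Lemma~\ref{lem:germs}, the zero functional does not fit its datum, so some exact $q\in K[t]$ has $H(D)=1$. Hence there are finitely many $a_k\in K$, depending only on the type, such that
\[
 1-\sum_k \xi(z)(a_k)\,I_k(z)=0.
\]
Since $\tau$ has rank $m$, the field $K$ is finite over $\Bbbk(\tau)$. Take the norm of the linear polynomial $1-\sum a_kX_k$ down to $\Bbbk(\tau)$, and use the constant $1$ on the components of $V$ that do not belong to this type. Multiplying over the types gives a polynomial over $\K$ with constant term $1$. It vanishes at $(I_k(z))_k$ for almost every $z\in Z$ with $I_1(z)\ne0$.

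After multiplication by a marker $s$, this polynomial becomes $s-\Theta$, where $\Theta$ lies in the ideal generated by the $I_k$. Thus $I_1(s-\Theta)=0$ in $W$, and hence eventually. Where $I_1\ne0$ we get $\Theta=s$. Where $I_1=0$, all the $I_k$ vanish and $\Theta=0$.
\end{proof}

In particular, for tame $F$ we can decide $F(z)=0$, by taking $\Psi=F^2$ independent of $u$. If $F(z,x)$ is tame and free in $x$, we can also decide whether $F(z,x)\ne0$ for some $x$, since this is equivalent to $\int F^2\,dx\ne0$.

Fix a chart $\tau$ and an index $i$. For a further variable $a$, write
\[
 y:=(z,a),\qquad \alpha(x):=\delta(z_i,x),\qquad \tau^+(y):=(\tau(z),\alpha(a)),\qquad \tau^{++}(y,x):=(\tau^+(y),\alpha(x)).
\]
Both lists are charts, free in the new variables. The set $Z(\tau^+)$ contains $(z,a)$ whenever $z\in Z$ and $a\ne z_i$ is close to $z_i$. A point $x$ is \emph{between} $z_i$ and $a$ if $\alpha(x)+\delta(x,a)=\alpha(a)$.

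The next lemma is our counterpart of the book compression in \cite{SYZ26}.

\begin{lemma}[Book compression]\label{lem:book}
There are a polynomial $P(t)$ with $P(0)=0$, whose coefficients are polynomials in $\tau^+(y)$, and a tame function $\Omega(y,x)$, free in $a$ and $x$, such that the following hold eventually. Put $A(y):=\{x:\Omega(y,x)\ne0\}$ and
\[
 Q_y(t):=\int(t-\alpha(w))_+\,\Omega(y,w)\,dw,\qquad
 Q_{y,b}(t):=\int_{N(b)}(t-\alpha(w))_+\,\Omega(y,w)\,dw .
\]
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item The points of $A(y)$ are between $z_i$ and $a$. On $A(y)$, the map $\alpha$ is an isometry and $\Omega=P(\alpha)$.
\item In $W$, for almost every $z\in Z$ and almost every $a$ close to $z_i$, the set $A(y)$ is the interval from $z_i$ to $a$, up to finitely many points.
\item In $W$, the functions $Q_y(t)$ and $Q_{y,b}(t)$ are semialgebraic in all their variables.
\item The functions $\Omega(y,x)Q_y(\alpha(x))$ and $\Omega(y,x)Q_{y,b}(\alpha(x))$ are tame. All the integrals $\int_0^{\alpha(a)}t^jQ_y(t)^k\,dt$ are admissible and free in $a$.
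\end{enumerate}
\end{lemma}

\begin{proof}
Use the chart $\tau^{++}$. Let $\Theta_1(y,x)$ decide whether $x$ is between $z_i$ and $a$. Let $\Theta_2(y,x)$ decide whether
\[
 \Theta_1(y,w)\bigl(\delta(x,w)^2-(\alpha(x)-\alpha(w))^2\bigr)=0\quad\text{for all }w.
\]
Then $\alpha$ is an isometry on $A_0(y):=\{x:\Theta_1\Theta_2\ne0\}$, and (b) holds for $A_0(y)$. On this set $\Theta_1\Theta_2$ is a marker, which we regard as a polynomial $P_0(\alpha(x))$ over $\K(\tau^+)$.

In $W$, the function $G_y(t):=\mu\{w\in A_0(y):\alpha(w)\le t\}$ is semialgebraic. Its graph therefore lies on a curve defined over $\K(\tau^+)$. The polynomials $P$ for which both $P'$ and $(tP)'$ are exact on this curve have finite codimension in $\K(\tau^+)[t]$. So they include a nonzero polynomial $P=tP_0P_1$. Multiply $P_1$ by a marker that clears its denominators and discards the $y$ at which these relations do not specialise. Put
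\[
 \Omega:=\alpha(x)P_1(\alpha(x))\,\Theta_1\Theta_2 .
\]
Then (a) and (b) hold. Integration by parts shows that the integrals of $P\,dG_y$ and $tP\,dG_y$ over an interval are semialgebraic in $y$ and the endpoints. As $\alpha$ is injective on $A(y)$, this gives (c).

For $x,w\in A(y)$ we have $2(\alpha(x)-\alpha(w))_+=\delta(x,w)+\alpha(x)-\alpha(w)$, which gives the first part of (d). For the second part, expand $Q_y^k$ as an integral over $w_1,\dots,w_k\in A(y)$ and integrate in $t$ first. The result is a polynomial in $\alpha(a)$, the $\alpha(w_l)$ and $\max_l\alpha(w_l)$. Regard the colour of a point as an extra element of its neighbourhood, of mass $1/2$. By (a), the sets $N(z_i)\triangle N(w_l)$ are nested up to null sets. Hence $\max_l\alpha(w_l)$ is the measure of their union, which is a labelled density.
\end{proof}

The use of maxima in the last step is adapted from the proof of \cite[Theorem~5.1]{LS11}. It lets us control $Q_y(t)$ for every $t$, including values that $\alpha$ is not yet known to take.

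\begin{lemma}[Arcs]\label{lem:arcs}
For every chart $\tau$ there are a marker $s$ and a continuous function $\kappa>0$ on $\{u\in V:s(u)\ne0\}$ such that the following holds eventually. If $s(z)\ne0$, then each $z_i$ is the midpoint of an isometric copy of an open interval, on which $\mu$ is at least $\kappa(\tau(z))$ times length.
\end{lemma}

\begin{proof}
It suffices to treat one index $i$. By Lemma~\ref{lem:book}(c), there is $E\in\K(\tau^+)[t,X]$ such that $XE$ is squarefree in $X$ and vanishes at $X=Q_y(t)$ in $W$, for almost all $y\in Z(\tau^+)$. Clear its denominators. By Lemmas~\ref{lem:book}(d) and~\ref{lem:gap}, applied to $\Psi=E(t,Q_y(t))^2\,\one[0\le t\le\alpha(a)]$, some $\Theta(y)$, free in $a$, decides the property
\begin{equation}\label{eq:E}
 E(t,Q_y(t))=0\qquad\text{for all }0\le t\le\alpha(a).
\end{equation}
We may arrange that, whenever $\Theta(y)\neq0$, we have $\alpha(a)>0$, the polynomials $P(t)$ and $E(t,0)$ are nonzero, and $E$ is squarefree in $X$.

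Suppose that $\Theta(y)\ne0$. The function $Q_y$ is continuous, so by \eqref{eq:E} it is analytic and nonzero on some interval $(0,\eta)$. Its second distributional derivative is $P\nu$, where $\nu$ is the image of $\mu|_{A(y)}$ under $\alpha$. Since $P(0)=0$, we have $Q_y(t)=o(t)$, and hence $Q_y$ is not affine on $(0,\eta)$. After decreasing $\eta$, the measure $\nu$ therefore has the positive density $Q_y''/P$ on $(0,\eta)$. By Lemma~\ref{lem:book}(a) and completeness, the closure of $A(y)$ contains an isometric copy of $[0,\eta)$ starting at $z_i$.

We next bound this density from below. Implicit differentiation of \eqref{eq:E} expresses $Q_y''/P$ as a fixed rational function of $\tau^+(y)$, $t$ and $Q_y(t)$. In $W$, its value at $t=\alpha(x)$ is the value of $\rho$ at $x$, for almost every $x\in A(y)$. On the other hand, the value of $\rho$ at $z_i$ is a root of a monic polynomial over $\K(\tau)$ with invertible constant term. Replace $z_i$ by $x$ in this polynomial and substitute the rational function. Clear denominators, and multiply by $\Theta$, by markers and by a power of $\Omega$. This gives an admissible identity, which transfers. We choose $s$ so that the roots of the polynomial are finite, nonzero and continuous where $s\ne0$, and let $\kappa$ be half of their least modulus. For small $\eta$ the density of $\nu$ is then at least $\kappa(\tau(z))$.

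It remains to find two such half-arcs in opposite directions. Let $\Theta'(z,a,a')$ decide whether $\delta(a,a')=\alpha(a)+\alpha(a')$. Let $\Theta''(z,a)$ decide whether $\Theta(z,a)\Theta(z,a')\Theta'(z,a,a')\ne0$ for some $a'$. Finally, let $\Theta'''(z)$ decide whether $\Theta''(z,a)\ne0$ for some $a$. In the situation of Lemma~\ref{lem:book}(b) we have $Q_y''=P\rho$, so $Q_y\ne0$ almost everywhere on $[0,\alpha(a)]$ and \eqref{eq:E} holds. Taking $a,a'$ close to $z_i$ and on opposite sides of it, we see that $\Theta'''$ equals its marker almost everywhere in $W$. By transfer this holds eventually everywhere. So $a$ and $a'$ exist whenever this marker is nonzero, and we include it as a factor of $s$. By the triangle inequality, the two half-arcs form an isometric copy of an interval.
\end{proof}

\begin{lemma}[Covering]\label{lem:cover}
For every chart $\tau$ there is a marker $s$ such that $V^\circ:=\{u\in V:s(u)\ne0\}$ is an $m$-manifold and the following holds eventually. Every point of $V^\circ$ has arbitrarily small connected open neighbourhoods $O$ for which $\tau^{-1}(O)$ is a disjoint union of open sets, called sheets. Each sheet is mapped homeomorphically onto $O$ with a $C$-Lipschitz inverse, and has measure at least $c$ and diameter less than $r/2$. Distinct sheets are at distance at least $r$. The set $O$ and the constants $C,c,r>0$ do not depend on $n$.
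\end{lemma}

\begin{proof}
In $W$, the distance $\delta(z_i,z_i')$ has the form $h(z)+h'(z')$, where $h$ and $h'$ are among the finitely many semialgebraic functions $\epsilon+\sum_j\pm f_j(z_i)$ with $\epsilon\in\{0,1\}$. Choose a monic squarefree polynomial over $\K$ having all these functions as roots. Consider the product of $\delta(z_i,z'_i)-h-h'$ over all its roots $h$ at $\tau(z)$ and $h'$ at $\tau(z')$. After multiplication by markers this is admissible and vanishes in $W$, so it vanishes eventually.

Choose $s$ divisible by these markers and by that of Lemma~\ref{lem:arcs}. We also require that $V^\circ$ is smooth, that the roots are locally analytic on $V^\circ$, and that a sum of two roots has no zero in $V^\circ$ unless it vanishes identically nearby. Over a small connected semialgebraic $O$ we then have the alternative
\[
 d(z,z')\le C|\tau(z)-\tau(z')|\qquad\text{or}\qquad d(z,z')\ge r .
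\]
Take $C\operatorname{diam}O<r/2$. Then $d<r$ is an equivalence relation on $\tau^{-1}(O)$. Its classes are open, and $\tau$ is injective on each class, with a Lipschitz inverse. The image of a class is closed in $O$ by completeness. It is open by invariance of domain, applied to the product of the $m$ arcs from Lemma~\ref{lem:arcs}. So each class is mapped onto $O$, and is locally such a product of arcs.

It follows that the measure of a sheet is at least a constant times its $m$-dimensional Hausdorff measure, which is positive. The metric of a sheet, viewed as a function on $O\times O$, is a continuous selection from a fixed finite set of semialgebraic functions. There are only finitely many such selections, and this gives $c$.
\end{proof}

\subsection{The rigid part}

Call an arc of $W$ \emph{rigid} if it meets a coordinate projection of $Z(\tau)$ for some chart $\tau$. Let $M$ be the union of the rigid arcs.

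\begin{lemma}[Rigid arcs]\label{lem:rigid}
Suppose that $M\neq\emptyset$. There is a chart $\tau$ such that the coordinate projections of $Z(\tau)$ cover $M$ up to a finite set, and some tuple of $Z(\tau)$ meets every rigid arc. With finitely many exceptions, the moving endpoints of $N(x)$ lie in $M$ for $x\in M$. In particular, $N(x)\setminus M$ is constant on each rigid arc.
\end{lemma}

\begin{proof}
Call an interval \emph{covered} if, up to a finite set, it lies in the projections of finitely many charts. The charts $\tau^+$ show that an interval $J'$ is covered if $\partial_x\delta(a,x)\ne0$ almost everywhere on $J\times J'$, for some covered interval $J$. Locally on an arc, $\delta$ is the difference of arclengths. Hence every compact subinterval of a rigid arc is covered.

Let $e\in T$ be an end of such an arc. For each $a$ in the arc, as $x$ approaches this end, the function $\delta(a,x)$ is ultimately constant or has nonzero derivative. If the latter happens for an interval of points $a$, then a terminal interval is covered. Otherwise, for all but finitely many $a$, the function $g_a$ jumps at $\delta(a,e)$. This position is positive and tends to zero at the end. So the generic points of a terminal interval are marked, and the functions $\varphi_l(B(x))$ cover it. Concatenating finitely many charts on disjoint sets of variables gives $\tau$.

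Suppose that a moving endpoint $f(b)$ lies in $M$ for an interval of points $b$. Choose $y$ as in Lemma~\ref{lem:book}(b), with $A(y)$ inside the range of $f$ on this interval. If $x,f(b)\in A(y)$ and $\alpha(x)>\alpha(f(b))$, then
\[
 \partial_bQ_{y,b}(\alpha(x))=\pm\bigl(\alpha(x)-\alpha(f(b))\bigr)\,\Omega(y,f(b))\,f'(b),
\]
provided the interval is short enough to separate the endpoints of $N(b)$. This is nonzero almost everywhere. Adding $\Omega(y,x)Q_{y,b}(\alpha(x))$ to $\tau^{++}$ therefore gives a chart showing that $b\in M$. The assertion about moving endpoints follows by the symmetry of $W$.
\end{proof}

\begin{lemma}[No rigid arcs]\label{lem:flat}
If $M=\emptyset$, then the moving endpoints are piecewise affine, and every labelled density in one variable takes finitely many values on $T$.
\end{lemma}

\begin{proof}
There are no marked points. So $\rho$ is piecewise polynomial, and the positions of the jumps of $g_x$ are piecewise constant.

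Near almost every pair $(b,x)$ with $x$ in an arc, we can write $\delta(b,x)=u(b)+w(x)$. We claim that $w$ is affine in arclength. If $u$ is constant, then $g_x$ jumps at $u+w(x)$, so $w$ is constant. If $u$ is nonconstant and $w$ is not affine, then for $x_1,x_2$ close to $x$ the three distances between $b,x_1,x_2$ have nonzero Jacobian. They would form a chart, which proves the claim. Consequently, the functions $J_k(a,b):=\int_{N(a)}\delta(b,x)^k\,dx$ are tame.

Let $f$ be a moving endpoint. Take a generic triple $(a_1,a_2,b)$ with $a_1,a_2$ close together and $b\in N(a_1)\cap N(a_2)$ close to $f(a_1)$. As there is no chart, some nonzero tangent vector annihilates $\delta(a_1,a_2)$ and all the $J_k(a_i,b)$. In arclength coordinates it has the form $(\theta,\theta,\eta)$. Differentiate the law of $\delta(b,\cdot)$ on $N(a_i)$ along this vector. The result is a compactly supported distribution that kills all polynomials, so it is zero. With a suitable orientation, the density of this law for small $t$ is
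\[
 \rho(\beta(b)-t)+\rho(\beta(b)+t)\,\one[t<c_i],\qquad c_i:=\beta(f(a_i))-\beta(b)>0 .
\]
The jump cannot move, so $(\beta\circ f)'(a_i)\,\theta=\eta$ for $i=1,2$, the derivative being taken in arclength. Hence $\theta,\eta\ne0$, and $\beta\circ f$ is locally affine in arclength. Taking $t>c_i$ shows that $\rho$ is constant near $f(a_1)$. By symmetry it is also constant near $a_1$, so $f$ is locally affine.

All labelled densities are now piecewise polynomial, being combinations of volumes of polytopes. Thus they are tame. Those in one variable are not charts, so they are piecewise constant.
\end{proof}

\subsection{Embedding and removal}

In this subsection we assume that $M\ne\emptyset$. We fix $\tau$ as in Lemma~\ref{lem:rigid} and $s$ as in Lemma~\ref{lem:cover}. Algebraic identities leave finitely many candidates for each tame function, and approximation selects the right one. A similar selection is made in \cite[Theorem~5]{GGKK15}.

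\begin{lemma}[Embedding]\label{lem:embed}
There are a cofinite set $M_0\subseteq M$ and, for large $n$, distance-preserving maps $\iota_n\colon M\to T_n$ with the following properties. Each tame function is preserved by $\iota_n$ for all large $n$. On $M_0$, the map $\iota_n$ is injective and preserves measure, colours and adjacency, and $\delta(\iota_nx,j_nx)\to0$.
\end{lemma}

\begin{proof}
Partition $V^\circ$, up to a set of smaller dimension, into finitely many open semialgebraic cells. The coverings in Lemma~\ref{lem:cover} are trivial over each cell. Let $\Sigma$ be one of the finitely many components of the preimages of the cells in $T^m$, and fix $z^\Sigma\in\Sigma$. For large $n$ there is a continuous map $\psi_n\colon\Sigma\to T_n^m$ with $\tau\circ\psi_n=\tau$ whose image contains $j_nz^\Sigma$.

For $z\in\Sigma$, we have $d(\psi_nz,j_nz)\to0$ if and only if these two points lie in the same sheet over a small neighbourhood $O$ of $\tau(z)$ for all large $n$. If $z,z'$ lie in one sheet over $O$, then so do $\psi_nz,\psi_nz'$. By \eqref{eq:jn}, so do $j_nz,j_nz'$ for large $n$. The property is therefore locally constant in $z$. It holds at $z^\Sigma$, and hence throughout $\Sigma$.

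Let $F$ be a tame function on a product $\Sigma_1\times\dots\times\Sigma_q$ of such components. It satisfies a nonzero polynomial equation whose coefficients are polynomials in $\tau(z^1),\dots,\tau(z^q)$. By transfer, the continuous function $F(\psi_nz^1,\dots,\psi_nz^q)$ satisfies the same equation. The equation has only finitely many continuous solutions, and our functions converge pointwise to $F$. So they equal $F$ for all large $n$.

Taking $F=\delta(z^1_i,z^2_j)$, we see that $(\psi_nz)_i$ depends only on the point $z_i$, and that the resulting map $\iota_n$ preserves distances. It is defined on a cofinite set $M_0\subseteq M$ and extends to $M$ by continuity. By the previous paragraph it preserves any given tame function for large $n$. In particular, it preserves colours.

By Lemma~\ref{lem:book}(b), after finitely many points are deleted from $M_0$, every $x\in M_0$ has an interval neighbourhood $J\subseteq A(y)$ for some index $i$ and some $y\in M^{m+1}$. Since $\alpha$ and $\Omega$ are preserved, $\iota_n(J)$ is exactly the part of $A(\iota_ny)$ over $\alpha(J)$. By Lemma~\ref{lem:book}(d), on $\alpha(J)$ we have $Q_{\iota_ny}=Q_y$ and $Q_{\iota_ny,\iota_nb}=Q_{y,b}$ for all $b\in M$. Differentiate twice and divide by $P$. For Borel sets $J'\subseteq J$ this gives
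\[
 \mu(\iota_nJ')=\mu(J'),\qquad \mu(\iota_nJ'\cap N(\iota_nb))=\mu(J'\cap N(b)).\qedhere
\]
\end{proof}

Put $R:=[0,1]\setminus M$ and $R_n:=T_n\setminus\iota_n(M_0)$. These sets have equal measure. If $x,x'$ lie in the same rigid arc, then by Lemma~\ref{lem:rigid} the whole of $\delta(x,x')$ comes from $M$. Hence the whole of $\delta(\iota_nx,\iota_nx')$ comes from $\iota_n(M_0)$, so $N(\iota_nx)\cap R_n$ is also constant on each rigid arc. Refine the colours on $R$ and $R_n$ by recording adjacency to each rigid arc. For a graph $H$ with these colours, let $r(H)$ and $r_n(H)$ be its unnormalised densities in $R$ and $R_n$.

Let $\Phi$ be a finite list of labelled densities. Split each integral according to which vertices lie in the rigid part. For tuples $z$ in $M_0$ we obtain
\begin{equation}\label{eq:split}
 \Phi(\iota_nz)=\widetilde\Phi(z;r_n),\qquad \Phi(z)=\widetilde\Phi(z;r),
\end{equation}
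where $\widetilde\Phi$ does not depend on $n$ and is affine in finitely many of the numbers $r(H)$. This includes the case of no labelled vertices.

\begin{lemma}[Removal]\label{lem:removal}
For every $H$, we have $r_n(H)=r(H)$ for all large $n$.
\end{lemma}

\begin{proof}
We first show that, for large $n$, every tuple in $T_n^m$ with $s\ne0$ lies in $\iota_n(M)^m$. The map $\iota_n$ sends sheets onto sheets, so the remaining tuples with $s\neq0$ form a covering of a union of components of $V^\circ$. In each of the finitely many components, fix a set $O$ as in Lemma~\ref{lem:cover} with compact closure $\overline O\subset V^\circ$. A further sheet over $O$ makes the measure of $\tau^{-1}(\overline O)$ in $U_n$ exceed that in $W$ by at least $c$. Since the law of $\tau$ converges weakly, this happens for only finitely many $n$.

Multiply $s$ by a marker that vanishes in $W$ outside $M_0^m$. Then $s$ vanishes outside $\iota_n(M_0)^m$ in $U_n$. Fix a tuple $z^0$ with $s(z^0)\neq0$ that meets every rigid arc.

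Let $\Phi$ be any finite list of labelled densities in $m$ variables that includes those from which $\tau$ is computed. Define $Y_\Phi$ as in Lemma~\ref{lem:transfer}. The zero set of $s$ in $Y_\Phi$ is constructible. By continuity, its closure contains no real point with $s\ne0$. So there is a real polynomial $G\geq0$ with the same zeros as $s$ on the real points of $Y_\Phi$. For each polynomial $h$, the integral of $(Gh)(\Phi)$ is a combination of graph densities. By \eqref{eq:split}, for large $n$ we therefore have
\[
 \int_{M_0^m}(Gh)\bigl(\widetilde\Phi(z;r_n)\bigr)\,dz=\int_{M_0^m}(Gh)\bigl(\widetilde\Phi(z;r)\bigr)\,dz .
\]
These are polynomial equations in a fixed finite set of the numbers $r_n(H)$. By Hilbert's basis theorem, for large $n$ they hold for all $h$ simultaneously. The laws of $\Phi$ in $U_n$ and $W$ then agree on $\{G>0\}$.

The point $\Phi(\iota_nz^0)$ lies in the support of the first law, and $G$ is positive there. So it equals $\Phi(z)$ for some $z\in T^m$, and necessarily $\tau(z)=\tau(z^0)$. There are finitely many such $z$, and $\Phi(\iota_nz^0)\to\Phi(z^0)$. Hence $\Phi(\iota_nz^0)=\Phi(z^0)$ for large $n$.

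Finally, include in $\Phi$ the labelled density that counts copies of $H$, with adjacency to each rigid arc replaced by adjacency to a coordinate of $z^0$ in that arc. Its value at $\iota_nz^0$ is $r_n(H)$ plus a fixed affine combination of the $r_n(H')$ with $|V(H')|<|V(H)|$. The same formula holds in $W$, and induction on $|V(H)|$ completes the proof.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We record two reductions.

First, suppose that $M\ne\emptyset$. If $R$ is null, the result follows from Lemma~\ref{lem:embed}. Otherwise rescale $R$ and $R_n$ to probability spaces. By Lemma~\ref{lem:removal}, the $R_n$ approximate $R$. By Lemma~\ref{lem:rigid} and symmetry, the moving endpoints of nonrigid arcs avoid $M$. So $R$ is in normal form, and its arcs are the nonrigid arcs of $W$. By \eqref{eq:split}, the proposition for $R$ implies the proposition for $W$.

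Second, suppose that $M=\emptyset$, and let $z\in T$. By Lemma~\ref{lem:flat}, a labelled density $F$ in one variable is a root of a nonzero real polynomial in $W$, and hence eventually. By \eqref{eq:jn}, we have $F(j_nz)=F(z)$ for large $n$. Refine the colours of $W$ by adjacency to $z$, and those of $U_n$ by adjacency to $j_nz$. The refined $U_n$ then approximate the refined graphon $W'$, and it suffices to prove the proposition for $W'$.

We now use induction on the number $q$ of arcs. If $q=0$, apply the second reduction to one point of each atom in turn. Then $W$ is constant on each pair of colour classes. The measures of the classes and the edge densities between them, which are $0$ or $1$, determine it.

If $q>0$ and $M\ne\emptyset$, use the first reduction. If $q>0$ and $M=\emptyset$, use the second reduction with a point $z$ of an arc whose moving endpoints are regular. A normal form of $W'$ is obtained by cutting the arcs at these endpoints, and at least one arc is cut. Let $x$ be at a small distance $c$ from a cut. In $W'$, the ball of small radius $t$ around $x$ has measure $\rho\cdot(t+\min(t,c))$, which depends on $x$. So on each piece of a cut arc some book moment is nonconstant. It is tame, since the moving endpoints are piecewise affine. Thus all these pieces are rigid in $W'$, and the first reduction leaves fewer than $q$ arcs.
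\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $W=\one_S$ is not finitely forcible in $\cW$. Then there are kernels $U_n$, none weakly isomorphic to $W$, such that $t(F,U_n)=t(F,W)$ whenever $|V(F)|\le n$.

Each neighbourhood in $W$ is a union of boundedly many intervals. So for a large even $k$, any $k$ neighbourhoods divide $[0,1]$ into fewer than $2^{k-1}$ classes of positive measure. Hence the labelled density
\[
 \prod_{\substack{I\subseteq\{1,\dots,k\}\\ |I|\text{ even}}}\ \int_0^1\prod_{i\in I}U(x_i,y)\prod_{i\notin I}\bigl(1-U(x_i,y)\bigr)\,dy
\]
vanishes for $U=W$. The integral of its square is a combination of simple graph densities, so it vanishes almost everywhere for $U=U_n$ when $n$ is large. It is a continuous function of the uniformly bounded rows $U_n(x_i,\cdot)\in L^1$. As in \cite{LS11}, it therefore vanishes whenever all these rows lie in the support of their distribution, and we may set $x_1=\dots=x_k=x$ for almost every $x$. This gives
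\[
 \int_0^1U_n(x,y)^{j}\bigl(1-U_n(x,y)\bigr)^{k-j}\,dy=0
\]
for some even $j$ depending on $x$. Thus $U_n$ is $\{0,1\}$-valued almost everywhere. By Lemma~\ref{lem:normal} and Proposition~\ref{prop:main} with a single colour, $U_n$ is weakly isomorphic to $W$ for large $n$, a contradiction.
\end{proof}

\section*{Declaration of AI use}
The arguments and the text of this paper were produced by an AI system. They have not been independently refereed.

\begin{thebibliography}{99}

\bibitem{BCR98} J.~Bochnak, M.~Coste and M.-F.~Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{CGW89} F.~R.~K. Chung, R.~L. Graham and R.~M. Wilson. Quasi-random graphs. \emph{Combinatorica}, 9:345--362, 1989.

\bibitem{CKM18} J.~W. Cooper, D.~Kr\'al' and T.~L. Martins. Finitely forcible graph limits are universal. \emph{Adv. Math.}, 340:819--854, 2018.

\bibitem{GGKK15} R.~Glebov, A.~Grzesik, T.~Klimo\v sov\'a and D.~Kr\'al'. Finitely forcible graphons and permutons. \emph{J. Combin. Theory Ser. B}, 110:112--135, 2015.

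\bibitem{GKP24} A.~Grzesik, D.~Kr\'al' and O.~Pikhurko. Forcing generalised quasirandom graphs efficiently. \emph{Combin. Probab. Comput.}, 33:16--31, 2024.

\bibitem{Lov12} L.~Lov\'asz. \emph{Large Networks and Graph Limits}. American Mathematical Society, 2012.

\bibitem{LS08} L.~Lov\'asz and V.~T. S\'os. Generalized quasirandom graphs. \emph{J. Combin. Theory Ser. B}, 98:146--163, 2008.

\bibitem{LS06} L.~Lov\'asz and B.~Szegedy. Limits of dense graph sequences. \emph{J. Combin. Theory Ser. B}, 96:933--957, 2006.

\bibitem{LS11} L.~Lov\'asz and B.~Szegedy. Finitely forcible graphons. \emph{J. Combin. Theory Ser. B}, 101:269--301, 2011.

\bibitem{PRY04} F.~Pakovich, N.~Roytvarf and Y.~Yomdin. Cauchy-type integrals of algebraic functions. \emph{Israel J. Math.}, 144:221--291, 2004.

\bibitem{SYZ26} X.~Shu, J.~Yu and J.~Zhang. Infinitesimal finite forcibility and step kernels. arXiv:2608.21992, 2026.

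\bibitem{Zha26} J.~Zhang. Real-analytic finitely forcible kernels. arXiv:2608.22778, 2026.

\end{thebibliography}
\end{document}
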